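\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HT}{\mathsf{HT}}
\newcommand{\Sets}{\mathsf{Sets}}
\newcommand{\QKC}{\mathsf{QKC}}
\newcommand{\KC}{\mathsf{KC}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\li}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\eqv}{\mathrel{\dashv\vdash}}

\title{Completeness of Herbrand Realizability}
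\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the first-order logic of the Herbrand topos, over any nontrivial partial combinatory algebra, is exactly intuitionistic logic with the weak law of excluded middle. On formulas without negation it is exactly intuitionistic logic. The theorem also holds for consequence from countable theories. Over Kleene's first algebra the countermodels can be defined in first-order arithmetic. This contrasts with Kleene realizability and modified realizability, whose predicate logics are not even arithmetical.
\end{abstract}

\section{Introduction}

One of the oldest questions about realizability is whether it is complete for a logical calculus. For Kleene's interpretation the answer is negative. Rose \cite{rose} found a realizable propositional formula which is not intuitionistically provable, and Plisko \cite{plisko77} showed that the realizable predicate formulas do not form an arithmetical set. Plisko later proved the same for modified realizability over several type structures \cite{plisko97}. Related negative results are due to McCarty \cite{mccarty} and Visser \cite{visser}. The propositional case is surveyed in \cite{plisko09}.

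This paper concerns Herbrand realizability, which Van den Berg, Briseid and Safarik \cite{bbs} introduced in order to extract programs from nonstandard analysis. It differs from modified realizability in that a realizer may offer a finite list of candidates, only one of which has to be correct. Van den Berg \cite{berg} built the corresponding topos $\HT[\PP]$ over a partial combinatory algebra (pca) $\PP$, and Johnstone \cite{johnstone} identified it with the Gleason cover of the ordinary realizability topos. It satisfies the weak law of excluded middle $\lnot\varphi\lor\lnot\lnot\varphi$. Over Kleene's first algebra $K_1$ it nevertheless has effective content: every total relation on its natural numbers admits a recursive bound \cite[Section 7]{berg}.

We show that this interpretation \emph{is} complete. Let $\QKC$ be intuitionistic predicate logic together with the weak law of excluded middle. For every nontrivial pca $\PP$, every theory $\Gamma$ in a countable language and every sentence $\varphi$, we prove that
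\[ \Gamma\vdash_{\QKC}\varphi \quad\Longleftrightarrow\quad \varphi\text{ holds in all models of }\Gamma\text{ in all slices of }\HT[\PP] \]
(Theorem \ref{main}). The slices allow the models to depend on parameters. This is needed because the topos is two-valued. It follows that the valid negation-free formulas are precisely the intuitionistically provable ones. If falsity is interpreted by a variable truth value, one obtains completeness for all of intuitionistic logic. By allowing large pcas, we also embed every small Heyting category with the weak law of excluded middle in a slice of a Herbrand topos.

The question studied by Rose and Plisko concerns arithmetical substitution instances, and we answer its analogue too. A sentence is provable in $\QKC$ if and only if all its relative interpretations in first-order arithmetic are true in $\HT[K_1]$. A single interpretation with one numerical parameter suffices for all sentences (Theorem \ref{arith}). The realizers here are ordinary recursive functions, without any oracle.

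There are earlier completeness theorems for realizability of other kinds. L\"auchli \cite{lauchli} used permutation-invariant set-theoretic functionals. Van Oosten \cite{oosten91}, refining a method of De Jongh, used a sheaf of pcas constructed for the purpose. Constable and Bickford \cite{cb} used uniform evidence terms in a type theory, from which they recover proofs by symbolic computation. The propositional part $\KC$ of $\QKC$ was studied by Jankov \cite{jankov}. It is known to be the logic of the Medvedev lattice (see \cite{sorbi}) and of certain complexity-theoretic variants of realizability \cite{vssc}. At the first-order level, however, Kuyper \cite{kuyper} found an analogue of Tennenbaum's theorem for the Medvedev lattice, and Tennenbaum's theorem is the basis of Plisko's method. We know of no earlier axiomatisation of the propositional or predicate logic of the Herbrand topos.

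Our starting point is Van den Berg's theorem that $\nabla\colon\Sets\to\HT[\PP]$ preserves first-order logic. We extend this functor from sets to Kripke models, by attaching a world to every potential realizer. The assignment need not be effective, since a Herbrand realizer never has to say which of its candidates works. The difficulty lies in implication. From a program which turns realizers of $p$ into realizers of $q$, we must compute a realizer whose world forces $p\to q$.

Section 2 fixes notation. In Section 3 we isolate the structure which overcomes this difficulty, called a gauge, and in Section 4 we construct one in every pca. Section 5 contains the completeness theorem. In Section 6 we construct a second gauge, from the growth rates of recursive functions, and deduce arithmetical completeness. Section 7 lists some questions. The reader is expected to know the basics of tripos theory, as found in \cite{oosten08}. The metatheory is ZFC.

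\section{Notation}

We fix a nontrivial, and therefore infinite, pca $\PP$. We write $\pp$ for pairing, $\li{a_1,\dots,a_k}$ for coded lists and $*$ for concatenation. For $A\subseteq\PP$, the set of lists with entries in $A$ is ${!A}$. We write $s\preceq t$ if each entry of $s$ occurs in $t$.

We recall the Herbrand tripos from \cite[Section 3]{berg}. A truth value is a pair $X=(X_0,X_1)$, where $X_1\subseteq\PP$ and $X_0$ is an upward closed subset of $({!X_1},\preceq)$. The members of ${!X_1}$ are its \emph{potential} realizers and those of $X_0$ its \emph{actual} realizers. Let $\Sigma$ be the set of truth values. For predicates $X,Y\colon I\to\Sigma$ we have $X\vdash Y$ if one element of $\PP$ maps, for all $i\in I$, potential realizers of $X(i)$ to potential realizers of $Y(i)$ and actual ones to actual ones. We have $\top=({!\PP},\PP)$ and $\bot=(\emptyset,\emptyset)$. The remaining operations are as follows.
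\begin{itemize}
\item A potential realizer of $X\land Y$ or $X\lor Y$ is, up to a representable isomorphism, a pair of potential realizers of $X$ and $Y$. It is actual for the conjunction if both components are actual, and for the disjunction if at least one is.
\item A potential realizer of $X\to Y$ is a list of elements, each mapping ${!X_1}$ into ${!Y_1}$. It is actual if some entry also maps $X_0$ into $Y_0$.
\item A potential realizer of $\exists j\,X(j)$ is a list, each entry of which is a potential realizer of some $X(j)$. It is actual if some entry is an actual realizer of some $X(j)$.
\item A potential realizer of $\forall j\,X(j)$ is a list of elements $a$ such that $a\cdot b\in{!X(j)_1}$ for all $j$ and all $b\in\PP$. It is actual if, for some entry $a$, we have $a\cdot b\in X(j)_0$ for all $j$ and $b$.
\end{itemize}
The associated topos is $\HT[\PP]$. The object $\nabla I$ is the set $I$ with $\sem{i=j}$ equal to $({!\PP},\PP)$ if $i=j$ and to $(\emptyset,\PP)$ otherwise.

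The list $\li{\lambda x.\li{}}$ is always a potential realizer of $\lnot X$, and it is actual when $X_0$ is empty. If $X_0$ is inhabited, then $\lnot X$ has no actual realizers. So a pair of copies of this list realizes $\lnot X\lor\lnot\lnot X$ for all $X$. Consequently $\QKC$ is sound for every slice of $\HT[\PP]$.

Until Section 6, first-order logic is many-sorted, has equality and allows empty sorts, as is usual in categorical logic. A Kripke model on a poset $K$ is a structure in $\Sets^K$.

Finally, we fix an infinite cardinal $\mu$ such that
\[ \mu=\aleph_0\quad\text{or}\quad\mu<|\PP|. \]
It will bound the size of our languages, and the main case is $\mu=\aleph_0$. Let $\F$ be the set of finite subsets of $\mu$, ordered by inclusion. Let $\Up(\F)$ be the complete Heyting algebra of upward closed subsets of $\F$.

\section{Gauges}

Given $A\subseteq\PP$, we call $g\in\PP$ an \emph{operator} if $g\cdot s$ is defined and belongs to ${!A}$ for every $s\in{!A}$.

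\begin{definition}
A \emph{gauge} consists of a set $A\subseteq\PP$, an order-preserving function $\sigma\colon{!A}\to\F$ and an element $r\in\PP$, such that for every operator $g$ we have $r\cdot g\in{!A}$ and
\begin{equation}\label{G}
\text{for each }T\in\F\text{ with }\sigma(r\cdot g)\subseteq T\text{ there is }s\in{!A}\text{ with }\sigma(g\cdot s)\subseteq T\subseteq\sigma(s).
\end{equation}
\end{definition}

One may think of $\sigma(s)$ as the information contained in $s$. Then (\ref{G}) says that, on suitable inputs, $g$ adds no information beyond that in $r\cdot g$. The function $\sigma$ is not required to be representable.

For the rest of this section we fix a gauge and define
\[ h\colon\Up(\F)\to\Sigma,\qquad hU=(\sigma^{-1}(U),A). \]

\begin{lemma}\label{pres}
Let $U,V\colon I\to\Up(\F)$ and $W\colon I\times J\to\Up(\F)$. As predicates on $I$, we have:
\begin{enumerate}
\item $h\F\eqv\top$ and $h\emptyset\eqv\bot$;
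\item $h(U\cap V)\eqv hU\land hV$ and $h(U\cup V)\eqv hU\lor hV$;
\item $h(U\to V)\eqv hU\to hV$;
\item $h(\bigcup_jW(-,j))\eqv\exists j\,hW(-,j)$ and $h(\bigcap_jW(-,j))\eqv\forall j\,hW(-,j)$;
\item $\top\vdash hU$ if and only if $\bigcap_iU(i)\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The constant function with value $\li{}$ tracks all four entailments.

(2) In both cases use $s\mapsto\pp ss$ from left to right and concatenation from right to left.

(3) The entailment from left to right follows from (2) and the inclusion $(U\to V)\cap U\subseteq V$. A potential realizer of $hU(i)\to hV(i)$ is a list of operators, and we claim that the converse is tracked by
\[ \li{g_1,\dots,g_k}\mapsto(r\cdot g_1)*\dots*(r\cdot g_k). \]
This list lies in ${!A}$. It suffices to show that $\sigma(r\cdot g)\in U(i)\to V(i)$ whenever the operator $g$ maps $\sigma^{-1}(U(i))$ into $\sigma^{-1}(V(i))$. So let $T\supseteq\sigma(r\cdot g)$ belong to $U(i)$, and choose $s$ as in (\ref{G}). Then $\sigma(s)\in U(i)$, hence $\sigma(g\cdot s)\in V(i)$, and hence $T\in V(i)$.

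(4) If $J$ is empty this is (1). Otherwise, for the existential quantifier use $s\mapsto\li{s}$ and $\li{s_1,\dots,s_k}\mapsto s_1*\dots*s_k$. For the universal quantifier use $s\mapsto\li{\lambda b.s}$ and $\li{a_1,\dots,a_k}\mapsto(a_1\cdot0)*\dots*(a_k\cdot0)$.

(5) We may assume that $I$ is inhabited. If $e$ tracks $\top\vdash hU$, then $\sigma(e\cdot\li{})$ belongs to every $U(i)$. Conversely, let $S$ belong to every $U(i)$. Applying (\ref{G}) to the identity operator $g$ and to $T=S\cup\sigma(r\cdot g)$, we find $s$ with $S\subseteq\sigma(s)$. The constant function with value $s$ is a tracking.
\end{proof}

Write $\Delta I$ for the constant functor on $\F$ with value $I$. A family $(M_i)_{i\in I}$ of Kripke models on $\F$ is the same thing as a structure in $\Sets^\F/\Delta I$. For a sentence $\varphi$, let $\|\varphi\|_i$ be the set of worlds which force $\varphi$ in $M_i$.

\begin{proposition}\label{functor}
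There is a Heyting functor $H\colon\Sets^\F\to\HT[\PP]$ with $H\Delta\cong\nabla$. It sends a family $(M_i)_{i\in I}$ of Kripke models to a structure $M$ in $\HT[\PP]/\nabla I$ such that, for all sentences $\varphi$,
\[ M\models\varphi\quad\Longleftrightarrow\quad\bigcap_{i\in I}\|\varphi\|_i\neq\emptyset. \]
\end{proposition}
\begin{proof}
The topos $\Sets^\F$ is equivalent to the topos of $\Up(\F)$-valued sets, that is, to the topos associated with the tripos $I\mapsto\Up(\F)^I$. Let $H$ compose equality predicates and functional relations with $h$.

In a topos built from a tripos, the objects, morphisms, composition, finite limits and first-order operations on subobjects are all described by formulas of the tripos. These formulas use only the connectives and quantification along product projections. By items 1--4 of Lemma \ref{pres}, $H$ is therefore a well-defined Heyting functor.

The equality of $H\Delta I$ takes the value $({!A},A)$ on the diagonal and $(\emptyset,A)$ elsewhere. The constant function with value $\li{}$ shows that it is equivalent to the equality of $\nabla I$. Hence $H$ induces a Heyting functor $\Sets^\F/\Delta I\to\HT[\PP]/\nabla I$. The truth value of $\varphi$ in $M$ is the subobject given by $i\mapsto h\|\varphi\|_i$, so the last statement is item 5 of the lemma.
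\end{proof}

\section{Generic atoms}

In this section we build a gauge out of well-founded trees whose leaves are taken from a generic subset of $\PP$. Genericity ensures that a tree can produce only few leaves other than those it receives as input. The idea of using atoms with small supports goes back to permutation models and, in realizability, to L\"auchli \cite{lauchli}. Here a Cohen-style diagonalisation takes the place of the group action.

\begin{theorem}\label{exists}
Every nontrivial pca carries a gauge.
\end{theorem}
\begin{proof}
Let $\kappa=|\PP|$ and list $\PP$ without repetitions as $(c_\xi)_{\xi<\kappa}$. We write $\hat a=\pp0a$ and think of this as a leaf. We think of $\pp1g$ as a node, whose children in direction $a$ are the entries of $g\cdot\li{\hat a}$.

For $c\in\PP$ and a finite sequence $\vec a$ from $\PP$, define a finite set $\Out(c,\vec a)$ by recursion on the length of $\vec a$:
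\begin{align*}
\Out(\hat b,())&=\{b\},\\
\Out(\pp1g,(a,\vec a))&=\textstyle\bigcup_{j}\Out(d_j,\vec a)\quad\text{if }g\cdot\li{\hat a}=\li{d_1,\dots,d_k}.
\end{align*}
In all other cases the value is empty.

\emph{The atoms.} We construct increasing sequences of sets $X_\xi,Y_\xi\subseteq\PP$ with $X_\xi\cap Y_\xi=\emptyset$. We start with empty sets and take unions at limits. At stage $\xi$, ask whether there are a finite sequence $\vec a$ from $\PP\setminus Y_\xi$ and an element $b\in\Out(c_\xi,\vec a)$ which is neither in $X_\xi$ nor in $\vec a$. If so, choose such a pair, and put the entries of $\vec a$ into $X_{\xi+1}$ and $b$ into $Y_{\xi+1}$. In either case, put one further unused element into $X_{\xi+1}$. This is possible because each stage uses only finitely many elements.

The set $X=\bigcup_\xi X_\xi$ has cardinality $\kappa$. Put
\[ \Free(c)=\{b:\ b\in\Out(c,\vec a)\text{ for some sequence }\vec a\text{ from }X\setminus\{b\}\}. \]
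We claim that
\begin{equation}\label{generic}
\Free(c_\xi)\subseteq X\quad\Longrightarrow\quad\Free(c_\xi)\subseteq X_\xi.
\end{equation}
Indeed, an element of $\Free(c_\xi)\setminus X_\xi$ shows that the question at stage $\xi$ had a positive answer. The element $b$ chosen at that stage then lies in $\Free(c_\xi)\setminus X$.

\emph{The set $A$.} Let $A$ be the least set which contains $\hat a$ for every $a\in X$, and which contains $\pp1g$ whenever $g\cdot\li{\hat a}$ is defined and in ${!A}$ for all $a\in X$. We have $\Free(\hat a)=\{a\}$ and, for $\pp1g\in A$,
\begin{equation}\label{free}
\Free(\pp1g)=\bigcup\{\Free(d)\setminus\{a\}:\ a\in X,\ d\text{ an entry of }g\cdot\li{\hat a}\}.
\end{equation}
By induction, $\Free(c)\subseteq X$ for all $c\in A$.

\emph{Supports.} By recursion on the definition of $A$ we choose finite sets $\supp(c)\subseteq\Free(c)$. The support of a list will mean the union of the supports of its entries. Let $\supp(\hat a)=\{a\}$. Suppose that $c=c_\xi=\pp1g$ and that the children of $c$ have been treated. By (\ref{generic}) and (\ref{free}), the function
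\[ a\mapsto\supp(g\cdot\li{\hat a})\setminus\{a\} \]
maps $X$ to finite subsets of $X_\xi$. If $\kappa=\aleph_0$, it has finitely many values and therefore an infinite fibre. If $\kappa>\aleph_0$, it has at most $\max(|\xi|,\mu)<\kappa$ values and therefore a fibre of cardinality greater than $\max(|\xi|,\mu)$. Let $B_c$ be such a fibre and let $\supp(c)$ be the corresponding value. Thus
\begin{equation}\label{supp}
\supp(g\cdot\li{\hat a})\subseteq\supp(c)\cup\{a\}\qquad\text{for all }a\in B_c.
\end{equation}

\emph{Labels.} Choose pairwise distinct elements $a(c,T)\in B_c$, for all nodes $c=\pp1g\in A$ and all $T\in\F$. If $\kappa=\aleph_0$, this can be done by listing the pairs $(c,T)$ in order type $\omega$. Otherwise treat the nodes $c_\xi$ in increasing order of $\xi$. Each requires $\mu$ elements, and at most $\max(|\xi|,\mu)$ have been used before it.

Define $\ell\colon X\to\F$ by $\ell(a(c,T))=T$, with value $\emptyset$ on the remaining atoms. Put
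\[ \sigma(s)=\bigcup_{a\in\supp(s)}\ell(a),\qquad r\cdot g=\li{\pp1g}. \]
Clearly $\sigma$ preserves the order. If $g$ is an operator, then $c=\pp1g$ lies in $A$. Given $T\supseteq\sigma(r\cdot g)$, take $a=a(c,T)$ and $s=\li{\hat a}$. Then $\sigma(s)=T$, and (\ref{supp}) gives $\sigma(g\cdot s)\subseteq\sigma(r\cdot g)\cup T=T$.
\end{proof}

\section{Completeness}

Corsi and Ghilardi \cite{cg} showed that $\QKC$ is complete for directed frames. We need a version for theories and for the particular frame $\F$, so we include a proof.

\begin{lemma}\label{kripke}
Let $\Gamma$ be a theory in a language of cardinality at most $\mu$. There is a family $(M_i)_{i\in I}$ of Kripke models of $\Gamma$ on $\F$, with $|I|\le\mu$, such that for all sentences $\varphi$
\[ \Gamma\vdash_\QKC\varphi\quad\Longleftrightarrow\quad\bigcap_{i\in I}\|\varphi\|_i\neq\emptyset. \]
\end{lemma}
\begin{proof}
\emph{Step 1.} Suppose $\Gamma\nvdash_\QKC\varphi$. We find a countermodel on a rooted directed poset of cardinality at most $\mu$.

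A \emph{world} is a pair $u=(C_u,\Gamma_u)$, where $C_u$ is a set of at most $\mu$ new constants and $\Gamma_u\supseteq\Gamma$ is a consistent, deductively closed $\QKC$-theory in the language extended by $C_u$. We require that $\Gamma_u$ has the disjunction property and the existence property for closed terms. Worlds are ordered by inclusion in both components. By the usual Henkin construction, a theory which does not prove a given sentence extends to a world which does not contain it. The constants added in the process can be chosen to be entirely new.

If $u\le v,w$ and $C_v\cap C_w=C_u$, then $v$ and $w$ have an upper bound. For otherwise $\Gamma_v\cup\Gamma_w$ is inconsistent. Quantifying existentially over the constants outside $C_u$ in a derivation of $\bot$, we obtain sentences $\chi\in\Gamma_v$ and $\chi'\in\Gamma_w$ in the language of $u$ with $\lnot(\chi\land\chi')\in\Gamma_u$. Neither $\lnot\chi$ nor $\lnot\chi'$ is in $\Gamma_u$. By the weak law of excluded middle and the disjunction property, both $\lnot\lnot\chi$ and $\lnot\lnot\chi'$ are. This contradicts the consistency of $\Gamma_u$.

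Start with a root which omits $\varphi$ and add worlds in $\mu$ stages, maintaining a greatest world. At limit stages add the union of the previous greatest worlds. At a successor stage we treat a pair $(u,\psi)$, where $u$ is already present and $\psi\notin\Gamma_u$ is an implication or a universal sentence in the language of $u$. If $\psi$ is $\chi\to\chi'$, choose $v\ge u$ containing $\chi$ and omitting $\chi'$. If $\psi$ is $\forall x\,\chi(x)$, choose $v\ge u$ omitting $\chi(c)$ for a new constant $c$. We arrange that $C_v\cap C_w=C_u$, where $w$ is the current greatest world. Then we add $v$ and an upper bound of $v$ and $w$.

With the usual bookkeeping every pair is treated, and we obtain a rooted directed poset $K$. Take as elements at $u$ the closed terms, modulo equality in $\Gamma_u$, and interpret atomic formulas by membership in $\Gamma_u$. Induction on formulas shows that $u\Vdash\psi$ iff $\psi\in\Gamma_u$.

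\emph{Step 2.} An order-preserving map $\pi$ is \emph{open} if every $u\ge\pi(T)$ equals $\pi(T')$ for some $T'\ge T$. If a Kripke model is pulled back along an open map, then $T$ and $\pi(T)$ force the same formulas. We construct an open map $\pi\colon\F\to K$ sending $\emptyset$ to the root.

List $K$ as $(u_\alpha)_{\alpha<\mu}$, with every element occurring cofinally often. For nonempty $T$ with maximum $\alpha$, let $\pi(T)$ be an upper bound of $\{\pi(S):S\subsetneq T\}$, namely $u_\alpha$ if this is one. Then $\pi$ preserves the order. Given $u\ge\pi(T)$, choose $\alpha$ above all members of $T$ with $u_\alpha=u$. Induction on $|S|$ shows that $\pi(S\cup\{\alpha\})=u$ for all $S\subseteq T$. So $\pi$ is open, and we get a model $M_\varphi$ of $\Gamma$ on $\F$ with $\emptyset\nVdash\varphi$.

\emph{Step 3.} Let $I$ consist of the pairs $(\varphi,S)$ with $\Gamma\nvdash_\QKC\varphi$ and $S\in\F$. For each $S$ choose a bijection $\beta_S\colon\mu\setminus S\to\mu$. Let $M_{(\varphi,S)}$ be the pullback of $M_\varphi$ along the open map $T\mapsto\beta_S[T\setminus S]$. In this model $S$ does not force $\varphi$. So the intersection in the statement is empty if $\Gamma\nvdash_\QKC\varphi$. Otherwise it is $\F$, since directed frames validate $\QKC$.
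\end{proof}

\begin{theorem}\label{main}
Let $\PP$ be a nontrivial pca and let $\Gamma$ be a theory whose language is countable or has cardinality less than $|\PP|$. For every sentence $\varphi$ the following are equivalent:
\begin{enumerate}
\item $\Gamma\vdash_\QKC\varphi$.
\item $\varphi$ holds in every model of $\Gamma$ in every slice of $\HT[\PP]$.
\end{enumerate}
Moreover, there is a single structure, in a slice of the form $\HT[\PP]/\nabla I$, which satisfies exactly these sentences.
\end{theorem}
\begin{proof}
Soundness was noted in Section 2. Choose $\mu$ at least as large as the language and take a gauge from Theorem \ref{exists}. Proposition \ref{functor}, applied to the family in Lemma \ref{kripke}, gives the required structure.
\end{proof}

In the next two corollaries, $\Gamma$ is as in the theorem.

\begin{corollary}
$\Gamma$ has a model in $\HT[\PP]$ if and only if it is consistent with the weak law of excluded middle.
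\end{corollary}
\begin{proof}
One direction is soundness. If $\Gamma\nvdash_\QKC\bot$, then the set $I$ in Lemma \ref{kripke} is inhabited, and any $H(M_i)$ is a model.
\end{proof}

Write $\Gamma\models\varphi$ for condition 2 of the theorem. Call a formula \emph{negation-free} if it contains neither $\lnot$ nor $\bot$. For a new propositional letter $B$, let $\varphi^B$ be Friedman's translation \cite{friedman}. It replaces $\bot$ by $B$ and adds the disjunct $B$ to every other atomic subformula. Because sorts may be empty, we also add this disjunct to existential subformulas. The translation is used for the same purpose in \cite{cb}.

\begin{corollary}
\begin{enumerate}
\item If $\Gamma$ and $\varphi$ are negation-free, then $\Gamma\models\varphi$ iff $\varphi$ follows intuitionistically from $\Gamma$.
\item In general, $\Gamma^B\models\varphi^B$ iff $\varphi$ follows intuitionistically from $\Gamma$.
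\end{enumerate}
\end{corollary}
\begin{proof}
The translation preserves intuitionistic derivability, so both implications from right to left follow from soundness. Conversely, take a Kripke model of $\Gamma$ refuting $\varphi$. Add a greatest world at which all sorts are singletons and all relations hold, and let $B$ hold only there. The new world forces every negation-free formula. By induction, forcing of negation-free formulas is unchanged at the old worlds, and an old world forces $\psi^B$ iff it previously forced $\psi$. The new frame is directed, so it validates $\QKC$. Now apply Theorem \ref{main}.
\end{proof}

\begin{corollary}
Every countable Heyting category satisfying the weak law of excluded middle admits a faithful and conservative Heyting functor to a slice of $\HT[\PP]$. The same holds for any small such category, provided that it has fewer than $|\PP|$ arrows.
\end{corollary}
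\begin{proof}
Let $\Gamma$ be the set of true sentences of the internal language of the category. By hypothesis it is closed under derivability in $\QKC$. The structure given by Theorem \ref{main} is a Heyting functor. If it inverts a monomorphism $m$, then $\forall y\,\exists x\,(m(x)=y)$ belongs to $\Gamma$, so $m$ is invertible. A functor which has this property and preserves finite limits is faithful and conservative.
\end{proof}

There are arbitrarily large pcas, for example term models with constants. So the last corollary applies to every small Heyting category with the weak law of excluded middle.

\begin{remark}
For a fixed pca, some bound on the language is necessary. Take $(2^{|\Sigma|})^+$ letters $p_\alpha$, one more letter $q$, and the axioms $(p_\alpha\leftrightarrow p_\beta)\to q$ for $\alpha<\beta$. Finite chains show that $q$ does not follow in $\QKC$. Now consider a model in the slice over $(X,=)$. By the Erd\H{o}s--Rado theorem there is a set of more than $|\Sigma|$ indices such that the axioms between them have a common tracking. At each $x\in X$, two of the corresponding letters have the same truth value. Supplying identity realizers for the biconditional to the common tracking therefore shows that $q$ holds.
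\end{remark}

\section{Arithmetical completeness}

From now on $\PP=K_1$ and $\mu=\aleph_0$. The gauge of Section 4 has potential realizers which were chosen for the purpose. We now construct a gauge on potential realizers which arise in arithmetic itself.

Write $\{e\}$ for the $e$th partial recursive function and $\Tot$ for the set of indices of total functions. We take $A=\Tot$. For $s\in{!\Tot}$, let $f_s$ be the pointwise maximum of the functions indexed by the entries of $s$. The empty maximum is $0$. We write $f\le^*f'$ if $f(x)\le f'(x)$ for all but finitely many $x$.

The next lemma is an effective analogue of the fact that a Cohen real is unbounded but yields no dominating function. An operator can inspect the index of its argument, so we cannot appeal to continuity. We use instead the waiting technique familiar from the theorem of Kreisel, Lacombe and Shoenfield \cite{kls}.

\begin{lemma}\label{cohen}
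There is a total recursive function $\rho$ such that for every operator $g$ we have $\rho(g)\in\Tot$, and for every $b\in\Tot$ there is $a\in\Tot$ such that:
\begin{enumerate}
\item $\{a\}(m)>\{b\}(m)$ for infinitely many $m$;
\item for infinitely many $n$, we have $f_{g\cdot\li{a}}(x)\le\{\rho(g)\}(x)$ whenever $n\le x\le\{b\}(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For arbitrary numbers $g$ and $b$ we describe a process which assigns values to the arguments $0,1,2,\dots$ in order. By the recursion theorem with parameters, the process may use an index $a=a(g,b)$ of the partial function which it builds, where $a(g,b)$ is total recursive. It runs in stages and cycles through three phases.
\begin{itemize}
\item \emph{Jumping.} Let $m$ be the first argument without a value. Run the computation of $\{b\}(m)$, one step per stage. When it halts, set $\{a\}(m)=\{b\}(m)+1$ and end the phase.
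\item \emph{Open.} Suppose this phase begins at stage $n$. At each stage, assign $0$ to the next argument. End the phase at the first stage $t\ge n$ such that $\{b\}(n)$ halts within $t$ steps with a value at most $t$.
\item \emph{Waiting.} Suppose the open phase ended at stage $t$. At each stage, assign $0$ to the next argument and run one more step of the computation of $g\cdot\li{a}$ and of $f_{g\cdot\li{a}}(0),\dots,f_{g\cdot\li{a}}(t)$. End the phase when all these have been computed.
\end{itemize}
The phase at a given stage can be computed from $g$, $b$ and the stage. So we can effectively find an index $\rho(g)$ with
\[ \{\rho(g)\}(x)=\max\{f_{g\cdot\li{a(g,b)}}(x):\ b\le x\text{ and process }(g,b)\text{ is open at stage }x\}. \]

Let $g$ be an operator, and suppose that process $(g,b)$ is open at stage $x$. If this open phase and the following waiting phase both end, then $f_{g\cdot\li{a}}(x)$ has been computed. If one of them never ends, then $\{a\}$ is total. In that case $g\cdot\li{a}\in{!\Tot}$, and the value is again defined. Hence $\rho(g)\in\Tot$.

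Now let $b\in\Tot$. Then every jumping phase and every open phase ends. So does every waiting phase: otherwise $\{a\}$ would be total, and the awaited computations would halt. There are thus infinitely many cycles. This gives $a\in\Tot$ and item 1. Item 2 holds for every $n\ge b$ at which an open phase begins.
\end{proof}

\begin{proposition}\label{growth}
There is a gauge on $K_1$ with $A=\Tot$ such that $\sigma$ is arithmetical and $f_s\le^*f_t$ implies $\sigma(s)\subseteq\sigma(t)$.
\end{proposition}
\begin{proof}
Put $r\cdot g=\li{\rho(g)}$. Recursively in $\emptyset'''$, list $\Tot$ as $(e_k)_{k\in\N}$ and list all pairs of an operator and a member of $\F$ as $(g_k,T_k)_{k\in\N}$. We choose $a_k\in\Tot$ by recursion on $k$.

Let $J_k$ be the set of $j<k$ with $\{a_j\}\not\le^*\{\rho(g_k)\}$. For $j\in J_k$, the set
\[ Z_j=\{x:\ \{\rho(g_k)\}(x)<\{a_j\}(x)\} \]
is infinite and recursive. So there is $b\in\Tot$ such that every interval $[n,\{b\}(n)]$ meets every $Z_j$ with $j\in J_k$, and such that $\{b\}$ bounds the functions $\{e_j\}$ for $j\le k$ and $f_{g_j\cdot\li{a_j}}$ for $j<k$. Take the least such $b$, and let $a_k=a(g_k,b)$ be as in Lemma \ref{cohen}. Then:
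\begin{enumerate}
\item[(a)] $\{a_k\}\not\le^*\{e_j\}$ for $j\le k$;
\item[(b)] $\{a_k\}\not\le^*f_{g_j\cdot\li{a_j}}$ for $j<k$;
\item[(c)] $\{a_j\}\not\le^*f_{g_k\cdot\li{a_k}}$ for $j\in J_k$.
\end{enumerate}
Here (a) and (b) follow from item 1 of the lemma. For (c), item 2 gives infinitely many $x\in Z_j$ with $f_{g_k\cdot\li{a_k}}(x)\le\{\rho(g_k)\}(x)$.

Define
\[ \sigma(s)=\bigcup\{T_k:\ \{a_k\}\le^*f_s\}. \]
By (a) this is a finite set. It is monotone in $f_s$ with respect to $\le^*$, and hence in $s$ with respect to $\preceq$. The construction is recursive in $\emptyset'''$, so $\sigma$ is arithmetical.

To verify (\ref{G}), let $g$ be an operator and let $T\supseteq\sigma(r\cdot g)$. Choose $k$ with $(g_k,T_k)=(g,T)$ and put $s=\li{a_k}$. Clearly $T\subseteq\sigma(s)$. Suppose that $\{a_j\}\le^*f_{g\cdot s}$. By (b) we have $j\le k$. If $j=k$, then $T_j=T$. If $j<k$, then $j\notin J_k$ by (c), so $T_j\subseteq\sigma(r\cdot g)\subseteq T$. Hence $\sigma(g\cdot s)\subseteq T$.
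\end{proof}

From now on $h$ refers to this gauge. For a statement $P$, let $[P]$ be $h\F$ if $P$ is true and $h\emptyset$ otherwise.

By \cite[Section 5]{berg}, the natural numbers object of $\HT[K_1]$ is the set $\N$ with equality $N(n)\land[n=n']$. The potential realizers of $N(n)$ are the lists of numerals, and its actual realizers are the lists containing $n$. We use the language of arithmetic with symbols for the primitive recursive functions. A formula $\theta(\vec x)$ determines a predicate $\sem{\theta}$ on $\N^k$: an equation $t=t'$ is interpreted by $[t=t']$, and the quantifiers are relativised to $N$. A sentence $\theta$ is true in the topos iff $\top\vdash\sem{\theta}$.

\begin{lemma}\label{definable}
\begin{enumerate}
\item For $W\colon I\times\N\to\Up(\F)$ we have
\[ \forall n\,(N(n)\to hW(-,n))\eqv h\Bigl(\bigcap_nW(-,n)\Bigr). \]
\item If $U\colon\N^k\to\Up(\F)$ is such that the relation $T\in U(\vec n)$ is arithmetical, then there is a formula $\theta_U$ of arithmetic with $\sem{\theta_U}\eqv hU$.
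\end{enumerate}
\end{lemma}
\begin{proof}
(1) The entailment from right to left is clear. Given a potential realizer $t$ of the left-hand side, let $t[n]\in{!\Tot}$ be the concatenation of all $c\cdot\li{n}$, where $c$ is an entry of $a\cdot0$ and $a$ is an entry of $t$. If $t$ is actual at $i$, then $\sigma(t[n])\in W(i,n)$ for all $n$. From $t$ we can compute an index $e\in\Tot$ of
\[ x\mapsto\max_{n\le x}f_{t[n]}(x). \]
Since $f_{t[n]}\le^*\{e\}$, we have $\sigma(t[n])\subseteq\sigma(\li{e})$ for all $n$. So $t\mapsto\li{e}$ is a tracking.

(2) Let $\eta$ be built from equations using only $\bot,\land,\to,\forall$. By (1) and Lemma \ref{pres}, induction on $\eta$ shows that $\sem{\eta}$ is equivalent to $\vec n\mapsto[\eta(\vec n)\text{ is true}]$. Every arithmetical relation is classically defined by such a formula. Choose one, $\eta(e,\vec x)$, which expresses that $e\in\Tot$ and $\sigma(\li{e})\in U(\vec x)$. Put
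\[ \theta_U(\vec x)\;:=\;\exists e\,\bigl(\forall v\,\exists y\,\mathsf{T}(e,v,y)\land\eta(e,\vec x)\bigr). \]
Here $\mathsf{T}$ is Kleene's predicate, coded so that the output of a computation $y$ is at most $y$.

A potential realizer of $\forall v\,\exists y\,\mathsf{T}(e,v,y)$ supplies a finite list of candidates for $y$, for every $v$. Taking maxima, we compute from it an index of a total function. If the realizer is actual, this function bounds $\{e\}$. Doing this for every entry of a potential realizer of $\theta_U(\vec n)$, we compute a list $s\in{!\Tot}$. If that realizer is actual, then $\{e\}\le f_s$ for some $e$ with $\sigma(\li{e})\in U(\vec n)$. Hence $\sigma(s)\in U(\vec n)$.

Conversely, from $s\in{!\Tot}$ we compute an index $e$ of $f_s$, so that $\sigma(\li{e})=\sigma(s)$. Since $e\in\Tot$, we also obtain actual realizers of $N(e)$ and, by searching for computations, of $\forall v\,\exists y\,\mathsf{T}(e,v,y)$. The empty list is always a potential realizer of $[\eta(e,\vec n)\text{ is true}]$, and it is actual if $\sigma(s)\in U(\vec n)$. Together these give a potential realizer of $\theta_U(\vec n)$ which is actual when $s$ is.
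\end{proof}

Let $L$ be a recursive, one-sorted, relational language, with the convention that the domain is inhabited. Equality, if wanted, is treated as one more relation symbol with the usual axioms. A \emph{relative interpretation} of $L$ consists of formulas $\delta(z,x)$ and $R^*(z,\vec x)$ of arithmetic, one for each relation symbol $R$. The formula $\varphi^*$ results from $\varphi$ by substituting $R^*$ for $R$ and restricting the quantifiers to $\delta$. The variable $z$ is a parameter, and we require $\forall z\,\exists x\,\delta(z,x)$ to hold in $\HT[K_1]$.

\begin{theorem}\label{arith}
Let $\Gamma$ be an arithmetical set of $L$-sentences which is consistent in $\QKC$. There is a relative interpretation such that, for every $L$-sentence $\varphi$,
\[ \Gamma\vdash_\QKC\varphi\quad\Longleftrightarrow\quad\HT[K_1]\models\forall z\,\varphi^*(z). \]
In particular, a sentence is provable in $\QKC$ iff all its relative interpretations are true in $\HT[K_1]$.
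\end{theorem}
\begin{proof}
\emph{The models.} The family in Lemma \ref{kripke} can be chosen to be arithmetical. Indeed, consider rooted directed Kripke models of $\Gamma$ with nested domains, whose root does not force $\varphi$. They are the models of a classical first-order theory, with sorts for worlds and individuals and a forcing predicate for each formula. This theory is recursive in $\Gamma$, uniformly in $\varphi$. If $\Gamma\nvdash_\QKC\varphi$, it is consistent by Step 1 of that lemma. The classical Henkin construction then gives a model with diagram recursive in the Turing jump of $\Gamma$, again uniformly. Steps 2 and 3 are effective in these data.

We thus have models $(M_z)_{z\in\N}$ on $\F$ as in Lemma \ref{kripke}, with nested domains $D_z(T)\subseteq\N$. The domains and the forcing relation are arithmetical in all arguments, including the formula. We suppress $z$ from the notation and write
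\[ D=\bigcup_TD(T),\quad E(\vec d)=\{T:\vec d\in D(T)\},\quad\|\psi(\vec d)\|=\{T\in E(\vec d):T\Vdash\psi(\vec d)\}. \]

\emph{Names.} A realizer of an existential sentence of arithmetic must supply finitely many candidates for the witness, whereas the witnesses in $M_z$ need not be recursively bounded. We therefore introduce names for witnesses. Code tuples recursively, so that the components are smaller than the code, and define $q=q_z\colon\N\to D$ by recursion:
\begin{itemize}
\item If $m$ codes $(0,d)$ and $d\in D$, then $qm=d$.
\item If $m$ codes $(1,\chi,s,\vec n)$, where $\chi(y,\vec x)$ is a formula and $s\in{!\Tot}$, then $qm$ is the least $d$ with $\sigma(s)\in\|\chi(d,q\vec n)\|$, if there is one.
\item In all other cases $qm$ is the least element of $D(\emptyset)$.
\end{itemize}
The function $q$ is surjective, and it is arithmetical in $(z,m)$. By Lemma \ref{definable}(2) there are formulas with
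\[ \sem{\delta}(z,m)\eqv hE(qm),\qquad\sem{R^*}(z,\vec n)\eqv h\|R(q\vec n)\|. \]

\emph{The induction.} We claim that for every formula $\psi(\vec x)$, as predicates in $(z,\vec n)$,
\begin{equation}\label{claim}
N(\vec n)\land hE(q\vec n)\ \vdash\ \sem{\psi^*}(z,\vec n)\leftrightarrow h\|\psi(q\vec n)\|.
\end{equation}
Here $N(\vec n)$ is the conjunction of the $N(n_j)$. Atomic formulas are clear. The connectives are handled by Lemma \ref{pres}, because $\|\cdot\|$ commutes with them inside $E(q\vec n)$. For the quantifiers we argue under the hypothesis of (\ref{claim}).

Let $\psi$ be $\forall y\,\chi(y,\vec x)$. By the induction hypothesis and Lemma \ref{pres}, $\sem{\psi^*}$ is equivalent to
\[ \forall m\,\bigl(N(m)\to h(E(qm)\to\|\chi(qm,q\vec n)\|)\bigr). \]
By Lemma \ref{definable}(1) and the surjectivity of $q$, this is equivalent to the value of $h$ at $\bigcap_{d\in D}(E(d)\to\|\chi(d,q\vec n)\|)$. Inside $E(q\vec n)$ this set agrees with $\|\psi(q\vec n)\|$.

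Let $\psi$ be $\exists y\,\chi(y,\vec x)$. By the induction hypothesis, $\sem{\psi^*}$ is equivalent to
\begin{equation}\label{ex}
\exists m\,\bigl(N(m)\land h\|\chi(qm,q\vec n)\|\bigr),
\end{equation}
which entails $h\|\psi(q\vec n)\|$. For the converse, we are given $s\in{!\Tot}$ and, from $N(\vec n)$, a list of candidates for each $n_j$. Compute the list $t$ of the codes of all $(1,\chi,s,\vec n')$, where $\vec n'$ ranges over the choices from these lists. Then $\li{\pp ts}$ is a potential realizer of (\ref{ex}). Suppose that the given realizers are actual. Then $t$ contains the code $m$ of $(1,\chi,s,\vec n)$, and $\sigma(s)\in\|\psi(q\vec n)\|$. By the definition of $q$ we get $\sigma(s)\in\|\chi(qm,q\vec n)\|$. So $\li{\pp ts}$ is actual, and (\ref{claim}) is proved.

For a sentence $\varphi$, (\ref{claim}) and Lemma \ref{definable}(1) give
\[ \sem{\forall z\,\varphi^*(z)}\eqv h\Bigl(\bigcap_z\|\varphi\|_z\Bigr). \]
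By Lemma \ref{pres}(5) and the choice of the models, this is true iff $\Gamma\vdash_\QKC\varphi$. Taking $\varphi$ to be $\exists x\,\top$ shows that $\delta$ is inhabited. The final statement of the theorem follows from the case $\Gamma=\emptyset$ and soundness.
\end{proof}

The propositional case answers Rose's question for Herbrand realizability.

\begin{corollary}
The universal closures of all arithmetical instances of a propositional formula are true in $\HT[K_1]$ iff the formula is provable in $\KC$. In particular, this property is decidable.
\end{corollary}
\begin{proof}
Erasing quantifiers and variables from derivations shows that $\QKC$ is conservative over $\KC$, and $\KC$ is decidable \cite{jankov}.
\end{proof}

\begin{remark}\label{domain}
The domain formula cannot be omitted from Theorem \ref{arith}. If the quantifiers range over the whole natural numbers object, then
\[ (\exists x\,\lnot P(x)\to\exists x\,\lnot Q(x))\lor(\exists x\,\lnot Q(x)\to\exists x\,\lnot P(x)) \]
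is always realized. In both disjuncts, replace candidates with maximum $m$ by $0,\dots,m$, using the canonical realizer of a negation. Comparing least witnesses shows that one of the two disjuncts is then actually realized. But the formula fails in a Kripke model on the four-element Boolean lattice, in which the two middle worlds each add a witness for one of the existential sentences.
\end{remark}

\section{Conclusion}

The weak law of excluded middle accounts for all the first-order logic of the Herbrand topos, and this does not depend on the pca. We leave two questions open. The first is to determine the predicate logic obtained when the domain is required to be the natural numbers object; by Remark \ref{domain} it is strictly stronger than $\QKC$. The second is whether gauges have an analogue for the nonstandard functional interpretation of \cite{bbs}, where counterexamples have to be tracked as well as realizers.

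\end{document}
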